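\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{introtheorem}{Theorem}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\ol}{\overline}
\newcommand{\gb}{\partial_{\mathrm{p}}}
\newcommand{\fb}{\partial_{\mathrm{sp}}}

\begin{document}

\title{Return sets, proximality and higher order syndeticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kennedy, Raum and Salomon identified the universal minimal proximal and strongly proximal flows of a discrete group with the Stone spaces of maximal invariant Boolean algebras of completely syndetic and strongly completely syndetic sets. We give a short, elementary proof of both identifications. A single filter is used to enlarge the return sets of all open sets so that they form a Boolean algebra. The extremal disconnectedness of the universal flows, on which the original proof depends, is obtained as a consequence.
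\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Proximal flows have lately been central to several advances in the study of discrete groups. Frisch, Tamuz and Vahidi Ferdowsi \cite{FTV} determined which countable groups have a non-trivial minimal proximal flow (see also \cite{GTWZ}), and Kalantar and Kennedy \cite{KK} characterized C*-simplicity by means of strongly proximal flows (see also \cite{BKKO}). Kennedy, Raum and Salomon \cite{KRS} then described the two universal flows behind these results in terms of subsets of the group.

The purpose of this paper is to give a simpler proof of their descriptions. It applies to every discrete group, countable or not. Apart from the classical existence of the universal flows, it uses only Stone duality, compactness and Zorn's lemma.

A subset $A$ of a discrete group $G$ is \emph{completely syndetic} if, for each $n$, a fixed finite set of left translations suffices to move any $n$ elements of $G$ simultaneously into $A$. These sets were introduced in \cite{KRS} and studied further in \cite{SSY}. We use the name \emph{$G$-algebra} for a Boolean subalgebra of $2^G$ that is invariant under left translation.

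The first description \cite[Theorem 6.5]{KRS} is the proximal counterpart of a theorem of Balcar and Franek \cite{BF} on the universal minimal flow.

\begin{introtheorem}\label{thm:proximal}
For a discrete group $G$, let $\fB$ be maximal among the $G$-algebras whose non-empty members are all completely syndetic. Then the Stone space of $\fB$ is isomorphic to the universal minimal proximal flow $\gb G$.
\end{introtheorem}

The second \cite[Theorem 6.8]{KRS} concerns \emph{strongly completely syndetic} sets. Here the finite set of translations must work for all $n$ at once, but an arbitrarily small prescribed proportion of the elements may be left outside $A$.

\begin{introtheorem}\label{thm:strongly-proximal}
For a discrete group $G$, let $\fB$ be maximal among the $G$-algebras whose non-empty members are all strongly completely syndetic. Then the Stone space of $\fB$ is isomorphic to the universal minimal strongly proximal flow $\fb G$.
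\end{introtheorem}

We prove the two statements together as Theorem \ref{thm:main}.

The proof in \cite{KRS}, like the corresponding argument for the universal minimal flow (see \cite{BF, Bar}), transports the clopen subsets of the universal flow into $G$. It therefore has to know beforehand that this flow is totally disconnected. This is deduced from Zucker's theorem \cite{Zuc} that $\gb G$ and $\fb G$ are maximally highly proximal (see also \cite{GTWZ}). On that route one constructs the universal highly proximal extension \cite{AG}, shows that it is extremally disconnected, checks that it inherits minimality and (strong) proximality, and appeals to the rigidity of the universal flow. Other routes go through injective envelopes \cite{KK, KRS} or, for $\fb G$, through boundary maps \cite[Proposition 2.4]{BKKO}. The rest of the proof in \cite{KRS} works with the Stone--\v{C}ech compactification and commutative C*-algebras.

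We use none of these tools, and transport \emph{all} open sets into $G$ instead. Their return sets need not form a Boolean algebra, because an orbit can visit the boundary of an open set. Lemma \ref{lem:key} assigns each such visit to one side of the boundary in a consistent way. This only enlarges the return sets, and both kinds of syndeticity pass to supersets. The maximality of $\fB$ then finishes the proof.

The ingredients have precedents. The propositions in Section \ref{sec:syndeticity} are from \cite[Section 6]{KRS}, where the compactness argument for measures is traced back to Glasner \cite{Gla}; we include direct proofs. The comparison of $\fB$ with an algebra of return sets is also taken from \cite{KRS}. For actions of $\mathbb{Z}$, visits to the boundary are commonly avoided by shrinking the open set, as in \cite[Section 7]{SY}, but this can be impossible for uncountable groups. Finally, maximal filters of open sets are the points of the Gleason cover \cite{Gle}, and they underlie Zucker's construction in \cite{Zuc}. In that language, Lemma \ref{lem:key} describes the return sets of one point of the cover. Our contribution is the observation that this one filter is enough, so that neither the cover nor any of its topological or dynamical properties is needed.

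\section{Preliminaries}

This section fixes notation. From now on $G$ is an arbitrary discrete group with identity $e$. Background on proximal flows can be found in \cite{Gla}.

\subsection{Flows}

A \emph{$G$-flow} is a non-empty compact Hausdorff space $Z$ on which $G$ acts by homeomorphisms. The group then acts diagonally on each power $Z^n$. It also acts on the space $\rP(Z)$ of regular Borel probability measures, which is compact in the weak* topology. The function $\mu \mapsto \mu(U)$ on $\rP(Z)$ is lower semicontinuous if $U$ is open, and continuous if $U$ is clopen.

The flow $Z$ is \emph{minimal} if all its orbits are dense, \emph{proximal} if every orbit closure in $Z^2$ meets the diagonal, and \emph{strongly proximal} if every orbit closure in $\rP(Z)$ contains a point mass. The flow $\gb G$ is minimal and proximal, and it has a continuous equivariant map onto every minimal proximal flow. The flow $\fb G$ is defined in the same way with strong proximality. Both exist and are unique up to isomorphism \cite{Gla}.

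For $S \subseteq Z$ and $z \in Z$, we write $S_z = \{g \in G : gz \in S\}$ for the \emph{return set}.

\subsection{Stone spaces}

The Stone space $X$ of a $G$-algebra $\fB$ consists of the ultrafilters on $\fB$. Its clopen subsets are the sets $[A] = \{y \in X : A \in y\}$ for $A \in \fB$, and they form a basis. Left translation makes $X$ a $G$-flow. We call $x = \{A \in \fB : e \in A\}$ its \emph{base point}. Since $gx = \{A \in \fB : g \in A\}$, we have
\begin{equation}\label{eq:stone}
[A]_x = A \qquad \text{for all } A \in \fB.
\end{equation}
In particular, the orbit $Gx$ is dense in $X$.

\section{Higher order syndeticity}\label{sec:syndeticity}

Here we relate each kind of syndeticity to the matching kind of proximality. In both cases one direction uses compactness and the other uses density.

\subsection{Complete syndeticity}

\begin{defn}
A set $A \subseteq G$ is \emph{$n$-syndetic} if $FA^n = G^n$ for some finite $F \subseteq G$, where $G$ acts diagonally on $G^n$. It is \emph{completely syndetic} if this holds for each $n \geq 1$.
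\end{defn}

\begin{prop}\label{prop:proximal}
\leavevmode
\begin{enumerate}
\item If $Z$ is a minimal proximal $G$-flow, $U \subseteq Z$ is non-empty and open, and $z \in Z$, then $U_z$ is completely syndetic.
\item If all non-empty members of a $G$-algebra $\fB$ are completely syndetic, then its Stone space $X$ is minimal and proximal.
\end{enumerate}
\end{prop}

\begin{proof}
(1) If the first $m < n$ coordinates of a point of $Z^n$ agree, then by proximality and compactness its orbit closure contains a point whose first $m+1$ coordinates agree. So every orbit closure in $Z^n$ meets the diagonal, and by minimality contains it. Hence every orbit meets the open set $U^n$, and compactness gives a finite $F \subseteq G$ with $FU^n = Z^n$. Applied to the points $(g_1z,\ldots,g_nz)$, this says that $F(U_z)^n = G^n$.

(2) For non-empty $A \in \fB$, choose a finite $F$ with $FA^2 = G^2$. By \eqref{eq:stone}, the closed set $F[A]^2$ contains the dense set $(Gx)^2$, so it equals $X^2$. Thus any two points can be moved together into any non-empty clopen set. Every orbit closure in $X^2$ therefore contains the diagonal, so $X$ is minimal and proximal.
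\end{proof}

\subsection{Strong complete syndeticity}

\begin{defn}
A set $A \subseteq G$ is \emph{strongly completely syndetic} if for each $\epsilon > 0$ there is a finite $F \subseteq G$ with the following property: for all $n \geq 1$ and $g_1,\ldots,g_n \in G$, some $f \in F$ satisfies $fg_i \in A$ for at least $(1-\epsilon)n$ indices $i$.
\end{defn}

The $g_i$ may repeat, so these tuples are the finite multisets of \cite{KRS}. For a point $z$ in a flow, call $\mu = \frac1n \sum_{i=1}^n \delta_{g_iz}$ an \emph{empirical measure} of $z$. If $U$ is open and $f \in G$, then
\begin{equation}\label{eq:empirical}
(f\mu)(U) = \tfrac1n\, |\{i : fg_i \in U_z\}|.
\end{equation}

\begin{prop}\label{prop:strongly-proximal}
\leavevmode
\begin{enumerate}
\item If $Z$ is a minimal strongly proximal $G$-flow, $U \subseteq Z$ is non-empty and open, and $z \in Z$, then $U_z$ is strongly completely syndetic.
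\item If all non-empty members of a $G$-algebra $\fB$ are strongly completely syndetic, then its Stone space $X$ is minimal and strongly proximal.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Fix $\epsilon > 0$. Every orbit closure in $\rP(Z)$ contains a point mass, and by minimality contains all of them. Hence every orbit meets the open set $O = \{\mu : \mu(U) > 1-\epsilon\}$, and compactness gives a finite $F \subseteq G$ with $F^{-1}O = \rP(Z)$. Now apply this to the empirical measures of $z$ and use \eqref{eq:empirical}.

(2) The empirical measures of the base point $x$ are dense in $\rP(X)$. Indeed, each cell of a finite partition into non-empty clopen sets contains a point of $Gx$, and we can give these points arbitrary non-negative rational weights with sum $1$.

Fix a non-empty $A \in \fB$ and $\epsilon > 0$, and put $C = \{\mu : \mu([A]) \geq 1-\epsilon\}$. By \eqref{eq:stone} and \eqref{eq:empirical}, there is a finite $F \subseteq G$ such that the closed set $F^{-1}C$ contains every empirical measure of $x$. So $F^{-1}C = \rP(X)$. Thus any measure has translates that give mass arbitrarily close to $1$ to any non-empty clopen set. Every orbit closure in $\rP(X)$ therefore contains all point masses, so $X$ is minimal and strongly proximal.
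\end{proof}

\section{Realizations of universal flows}

We first show how to enlarge return sets so that they form a $G$-algebra, and then deduce the two theorems.

\subsection{Enlarged return sets}

\begin{lem}\label{lem:key}
Let $Z$ be a $G$-flow and let $z \in Z$. There is a map $U \mapsto U^*$ from the open subsets of $Z$ onto a $G$-algebra such that
\[
U_z \subseteq U^* \subseteq (\ol{U})_z \qquad \text{for every open } U \subseteq Z.
\]
\end{lem}

\begin{proof}
By Zorn's lemma, the open neighborhoods of $z$ belong to a family $p$ of non-empty open sets that is maximal subject to being closed under finite intersections. By maximality, an open set lies in $p$ exactly when it meets every member of $p$. Hence, for open $U$ and $V$,
\[
U \cap V \in p \iff U, V \in p,
\qquad\quad
Z \setminus \ol{U} \in p \iff U \notin p.
\]
For the second equivalence, note that the two sets are disjoint, and that if $U \notin p$ then some member of $p$ misses $U$ and so is contained in $Z \setminus \ol{U}$.

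Define $U^* = \{g \in G : g^{-1}U \in p\}$. Since $G$ acts by homeomorphisms,
\[
(U \cap V)^* = U^* \cap V^*, \qquad
(Z \setminus \ol{U})^* = G \setminus U^*, \qquad
(gU)^* = gU^*.
\]
So the sets $U^*$ form a $G$-algebra. If $gz \in U$, then $g^{-1}U$ is an open neighborhood of $z$, which shows that $U_z \subseteq U^*$. Applying this to $Z \setminus \ol{U}$ and taking complements gives $U^* \subseteq (\ol{U})_z$.
\end{proof}

\begin{example}
Let $G = \mathrm{PSL}_2(\mathbb{R})$, with the discrete topology, act on the circle. The Boolean algebra generated by the return sets of open arcs contains the stabilizer of $z$, which has infinite index and so is not even $1$-syndetic. Now choose $p$ to contain all open arcs that start at $z$. For an arc $U = (a,b)$, the set $U^*$ is then the return set of the half-open arc $[a,b)$. The lemma provides a substitute for this convention about endpoints in an arbitrary flow.
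\end{example}

\subsection{Universal minimal proximal and strongly proximal flows}

Let \emph{large} mean either completely syndetic or strongly completely syndetic, and let $\partial G$ denote $\gb G$ or $\fb G$ accordingly. In both cases a superset of a large set is large. The following statement comprises Theorems \ref{thm:proximal} and \ref{thm:strongly-proximal}.

\begin{thm}\label{thm:main}
Let $\fB$ be maximal among the $G$-algebras whose non-empty members are all large. Then the Stone space $X$ of $\fB$ is isomorphic to $\partial G$.
\end{thm}

\begin{proof}
By part (2) of Proposition \ref{prop:proximal} or \ref{prop:strongly-proximal}, there is a continuous equivariant surjection $\pi : \partial G \to X$. It suffices to show that $\pi$ is injective. Choose $z \in \partial G$ above the base point of $X$. For $A \in \fB$, the clopen set $\widehat{A} = \pi^{-1}([A])$ satisfies $\widehat{A}_z = A$ by \eqref{eq:stone}.

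Apply Lemma \ref{lem:key} to $\partial G$ and $z$, and let $\fC$ be the $G$-algebra of all sets $U^*$. If $U^*$ is non-empty, then so is $U$. In that case $U_z$ is large by part (1) of the same proposition, and hence so is its superset $U^*$. Moreover $\fB \subseteq \fC$, because the two bounds in the lemma coincide for clopen sets, giving $(\widehat{A})^* = A$. By maximality, $\fC = \fB$.

Now let $U \subseteq \partial G$ be open and put $A = U^* \in \fB$. Then $U_z \subseteq \widehat{A}_z \subseteq (\ol{U})_z$, so the open sets $U \setminus \widehat{A}$ and $\widehat{A} \setminus \ol{U}$ miss the dense orbit $Gz$. Therefore
\begin{equation}\label{eq:sandwich}
U \subseteq \widehat{A} \subseteq \ol{U}.
\end{equation}
Given distinct points $y_1,y_2 \in \partial G$, choose $U$ with $y_1 \in U$ and $y_2 \notin \ol{U}$. Then $[A]$ contains $\pi(y_1)$ but not $\pi(y_2)$. Hence $\pi$ is injective.
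\end{proof}

The proof also recovers the disconnectedness result used in \cite{KRS}. Together with the standard rigidity argument for minimal proximal flows, it identifies all the maximal algebras.

\begin{cor}
The space $\partial G$ is extremally disconnected. The assignment
\[
z \mapsto \fB_z = \{V_z : V \subseteq \partial G \text{ is clopen}\}
\]
is a bijection from $\partial G$ onto the set of $G$-algebras that are maximal in the sense of Theorem \ref{thm:main}.
\end{cor}

\begin{proof}
By Zorn's lemma, every $G$-algebra whose non-empty members are large, such as $\{\emptyset, G\}$, is contained in a maximal one. So Theorem \ref{thm:main} applies to some $\fB$, and \eqref{eq:sandwich} shows that the closure of any open set $U$ is the clopen set $\widehat{A}$. The proof of the theorem also shows that each maximal algebra has the form $\fB_z$.

For $y \in \partial G$, the non-empty members of $\fB_y$ are large, so $\fB_y$ is contained in some maximal $\fB_z$. It remains to check that $\fB_y \subseteq \fB_z$ forces $y = z$. Since $Gy$ is dense, $\partial G$ is the Stone space of $\fB_y$ with base point $y$, and likewise for $z$. Restricting ultrafilters thus gives a continuous equivariant map $\alpha : \partial G \to \partial G$ with $\alpha(z) = y$. The flow $\partial G$ is proximal in both cases (for $\fb G$, consider averages of two point masses). So there is a net $(g_i)$ for which $g_iy$ and $g_iz$ have a common limit, and $\alpha$ fixes this limit. By minimality $\alpha$ is the identity, and $y = z$.
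\end{proof}

\begin{rem}
Part (2) of Proposition \ref{prop:proximal} uses only $n = 2$, so Theorem \ref{thm:proximal} remains true with ``$2$-syndetic'' in place of ``completely syndetic''. Taking $n = 1$ and dropping proximality throughout, the same proof gives the theorem of Balcar and Franek \cite{BF} for groups.
\end{rem}

\end{document}
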